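\documentclass[10pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue]{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\rn{\mathbb{R}^N}
\def\eps{\varepsilon}
\def\vp{\varphi}
\def\vr{\varrho}
\def\io{\int_{\Omega}}
\def\irn{\int_{\mathbb{R}^N}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}

\title{An elementary approach to the limiting profiles for a Schr\"odinger equation with a shrinking region of attraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Clapp, Hern\'andez-Santamar\'ia and Salda\~na showed that a Schr\"odinger equation with a shrinking self-focusing core has positive and nodal least energy solutions, and that these converge, after rescaling, to least energy solutions of a limit equation. We give a short proof of this theorem. One compactness argument yields both existence and convergence, and the intermediate value theorem shows that nodal minimizers solve the equation. No deformation lemma, Palais--Smale sequence or degree theory is involved. We also give short proofs of the accompanying results on multiplicity, symmetry and decay.
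\end{abstract}

\section{Introduction}

Fix $N\geq3$, an exponent $p\in(2,2^*)$ with $2^*:=\frac{2N}{N-2}$, and a nonempty bounded open set $\Omega\subset\rn$, which may be disconnected or irregular. Put $Q:=1$ in $\Omega$ and $Q:=-1$ in $\rn\smallsetminus\Omega$. We are concerned with the problem
\begin{equation}\label{eq:problem}
-\Delta v+v=Q(x/\eps)|v|^{p-2}v,\qquad v\in H^1(\rn),
\end{equation}
for $\eps>0$, and with its limit problem
\begin{equation}\label{eq:limit}
-\Delta w=Q(x)|w|^{p-2}w,\qquad w\in E:=D^{1,2}(\rn)\cap L^p(\rn).
\end{equation}
In nonlinear optics, the set $\eps\Omega$ represents the self-focusing core of a waveguide surrounded by a defocusing medium; see \cite{st,as}.

Concentration of the ground states of \eqref{eq:problem} as $\eps\to0$ was discovered by Ackermann and Szulkin \cite{as}. Fang and Wang \cite{fw} identified their profile when $\Omega$ is a ball. Clapp, Hern\'andez-Santamar\'ia and Salda\~na \cite{chs} then treated an arbitrary $\Omega$ and sign-changing solutions. Our purpose is to give a simpler proof of their main result \cite[Theorems 1.2 and 1.3]{chs}, which reads as follows.

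\begin{theorem}\label{thm:main}
For every $\eps>0$, problem \eqref{eq:problem} admits a positive least energy solution and a least energy nodal solution. Suppose that $\eps_n\to0$ and that $v_n$ is a positive (respectively, nodal) least energy solution for $\eps=\eps_n$. Then a subsequence of $u_n(x):=\eps_n^{2/(p-2)}v_n(\eps_nx)$ converges strongly in $E$ to a positive (respectively, nodal) least energy solution of \eqref{eq:limit}. Moreover, for every $\vr>0$,
\begin{equation}\label{eq:concentration}
\lim_{n\to\infty}\frac{\int_{|x|\leq\vr}(|\nabla v_n|^2+v_n^2)}{\irn(|\nabla v_n|^2+v_n^2)}=1
\qquad\text{and}\qquad
\lim_{n\to\infty}\frac{\int_{|x|\leq\vr}|v_n|^p}{\irn|v_n|^p}=1.
\end{equation}
\end{theorem}

The solutions are minimizers of the energy on the Nehari set and on the nodal Nehari set. The delicate point is that a nodal minimizer $u$ solves the equation, because the nodal constraints are not differentiable. There are two usual ways to prove this. The one followed in \cite{chs} is due to Castro, Cossio and Neuberger \cite{ccn}: a path through $u$ is moved by the deformation lemma on the Nehari manifold, and the new path is shown to cross the nodal Nehari set. The other, due to Liu, Wang and Wang \cite{lww}, moves the surface $su^++tu^-$ in a fixed direction, with a cutoff in $(s,t)$, and then applies Miranda's theorem or the Brouwer degree; see also \cite{sw,dg}.

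We take the one-parameter family from the first argument and the fixed direction from the second, and apply them to the scale-invariant form of the energy. Up to scaling, the two nodal constraints reduce to one scalar equation, which balances the positive part against the negative part (a condition of this kind appears in \cite{css}). It is then enough to translate a short line segment through $u$ and to use the intermediate value theorem. The manifold structure, the flow, the cutoff and the degree are no longer needed; see Lemma~\ref{lem:critical}.

The second simplification concerns compactness. In \cite{chs} there are four separate passages to the limit: the Palais--Smale condition on the Nehari manifold, which is combined with Ekeland's principle, the nodal minimization, and the two limits as $\eps\to0$. We use the same standard device of projecting a weak limit onto the constraint, but only once, in Lemma~\ref{lem:compactness}, for parameters $\eps_n\to\eps\geq0$. A constant sequence gives existence, and $\eps=0$ gives the profile. Apart from basic facts on Sobolev spaces, the proof of Theorem~\ref{thm:main} quotes only interior regularity and the strong maximum principle, and these serve only to obtain strict positivity.

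The other three theorems of \cite{chs} also have short proofs, which we include. The first is \cite[Theorem 1.1]{chs}. As in that paper, it rests on a classical multiplicity theorem for even functionals.

\begin{theorem}\label{thm:multiplicity}
The set of solutions of \eqref{eq:problem} is infinite for every $\eps>0$.
\end{theorem}

The next one is \cite[Theorem 1.4]{chs}, without the assumption that $\partial\Omega$ is smooth. We denote by $B_\vr$ the open ball with center $0$ and radius $\vr$.

\begin{theorem}\label{thm:symmetry}
\begin{itemize}
\item[$(i)$] If $\Omega=B_1$, then the positive least energy solutions of \eqref{eq:limit} are strictly decreasing functions of $|x|$.
\item[$(ii)$] If $\Omega$ is radially symmetric, then all least energy solutions and all least energy nodal solutions of \eqref{eq:limit} are foliated Schwarz symmetric in $\rn$.
\end{itemize}
\end{theorem}

We use the polarization method of Bartsch, Weth and Willem \cite{bww} and compare a solution directly with its polarization, as is done for instance in \cite{bmrt}. This comparison is insensitive to the sign of $Q$, so it works in a whole half-space. It replaces both the Brothers--Ziemer theorem and the analysis of the angular derivative outside $\Omega$ in \cite{chs}.

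The last result contains \cite[Theorem 1.5]{chs}, where the lower bound is $C_\delta|x|^{2-N-\delta}$ for each $\delta>0$.

\begin{theorem}\label{thm:decay}
Let $w$ solve \eqref{eq:limit} and let $\Omega\subset B_\vr$.
\begin{itemize}
\item[$(i)$] For some $C>0$ we have $|w(x)|\leq C|x|^{2-N}$ whenever $x\neq0$.
\item[$(ii)$] If $w>0$ and $p>\frac{2N-2}{N-2}$, then for some $c>0$ we have $w(x)\geq c|x|^{2-N}$ whenever $|x|\geq\vr$.
\end{itemize}
\end{theorem}

This rate is classical for equations with absorption in exterior domains; see V\'eron \cite{v}. The sharp rates for \eqref{eq:limit} with $p\leq\frac{2N-2}{N-2}$ are given in \cite{cmss}.

Sections~\ref{sec:existence} and~\ref{sec:profile} contain the whole proof of Theorem~\ref{thm:main}. Theorems~\ref{thm:multiplicity}, \ref{thm:symmetry} and~\ref{thm:decay} are proved in Sections~\ref{sec:multiplicity}, \ref{sec:symmetry} and~\ref{sec:decay}, respectively.

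\section{Existence of positive and nodal least energy solutions}\label{sec:existence}

Let $X_\eps:=H^1(\rn)$ for $\eps>0$ and $X_0:=E$. The substitution $u(x)=\eps^{2/(p-2)}v(\eps x)$ multiplies the energy by a positive constant and transforms \eqref{eq:problem} into
\begin{equation}\label{eq:rescaled}
-\Delta u+\eps^2u=Q(x)|u|^{p-2}u,\qquad u\in X_\eps.
\end{equation}
For $\eps=0$ this is \eqref{eq:limit}, and throughout this section we allow any $\eps\geq0$. We write $|\cdot|_q$ for the norm of $L^q(\rn)$ and set
\[
\|u\|_\eps^2:=\irn(|\nabla u|^2+\eps^2u^2),\qquad b(u):=\irn Q|u|^p,\qquad J_\eps(u):=\frac12\|u\|_\eps^2-\frac1pb(u).
\]
Then $J_\eps\in\cC^1(X_\eps)$, and \eqref{eq:rescaled} means that $J_\eps'(u)=0$. We recall that the maps $u\mapsto u^+:=\max\{u,0\}$ and $u\mapsto u^-:=\min\{u,0\}$ are continuous in $X_\eps$. Testing with $u$ and $u^\pm$ shows that nontrivial solutions and nodal solutions lie, respectively, in
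\[
\cN_\eps:=\{u\in X_\eps\smallsetminus\{0\}:\|u\|_\eps^2=b(u)\}
\qquad\text{and}\qquad
\cE_\eps:=\{u\in X_\eps:u^+,u^-\in\cN_\eps\}\subset\cN_\eps.
\]
A \emph{least energy solution} is a solution that minimizes $J_\eps$ on $\cN_\eps$, and a \emph{least energy nodal solution} is one that minimizes $J_\eps$ on $\cE_\eps$. On $\cN_\eps$ we have $J_\eps(u)=\frac{p-2}{2p}\|u\|_\eps^2$.

As $\Omega$ is bounded, the inequalities of H\"older and Sobolev give
\begin{equation}\label{eq:sobolev}
b(u)\leq\io|u|^p\leq C\|u\|_0^p\leq C\|u\|_\eps^p.
\end{equation}
Since $p>2$, there is therefore $\kappa>0$, independent of $\eps$, such that
\begin{equation}\label{eq:kappa}
\io|u|^p\geq\|u\|_\eps^2\geq\kappa\qquad\text{for all }u\in\cN_\eps.
\end{equation}

On the open set $\{u\in X_\eps:b(u)>0\}$ we consider the $\cC^1$ functions
\[
t_\eps(u):=\left(\frac{\|u\|_\eps^2}{b(u)}\right)^{\frac1{p-2}},
\qquad
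I_\eps(u):=\max_{t>0}J_\eps(tu)=J_\eps(t_\eps(u)u)=\frac{p-2}{2p}\,t_\eps(u)^2\|u\|_\eps^2.
\]
Here $t_\eps(u)$ is the only $t>0$ with $tu\in\cN_\eps$. If $u\in\cN_\eps$, then $t_\eps(u)=1$ and $J_\eps'(u)u=0$, so by the chain rule
\begin{equation}\label{eq:IJ}
I_\eps(u)=J_\eps(u)\quad\text{and}\quad I_\eps'(u)=J_\eps'(u)\qquad\text{for all }u\in\cN_\eps.
\end{equation}

To treat both minimization problems together, we let $\cM_\eps$ stand for either $\cN_\eps$ or $\cE_\eps$, and put $m_\eps:=\inf_{\cM_\eps}J_\eps$. By the \emph{parts} $u^i$ of a function $u$ we mean $u$ itself in the first case, and $u^+,u^-$ in the second. Thus $u\in\cM_\eps$ if and only if all its parts lie in $\cN_\eps$. If $u\in X_\eps$ and $b(u^i)>0$ for each part, then $\sum_it_\eps(u^i)u^i\in\cM_\eps$, and hence
\begin{equation}\label{eq:test}
m_\eps\leq\sum_iI_\eps(u^i).
\end{equation}
Taking a sign-changing $u\in\cC_c^\infty(\Omega)$, we see that $\cM_\eps\neq\emptyset$.

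\begin{lemma}\label{lem:critical}
Every minimizer $u$ of $J_\eps$ on $\cM_\eps$ solves \eqref{eq:rescaled}.
\end{lemma}

\begin{proof}
By \eqref{eq:IJ} we have to show that $I_\eps'(u)=0$. If $\cM_\eps=\cN_\eps$ this is clear, because $u$ minimizes $I_\eps$ on the open set $\{b>0\}$, by \eqref{eq:test}.

Let $\cM_\eps=\cE_\eps$, and suppose that $I_\eps'(u)\vp<0$ for some $\vp\in X_\eps$. Set
\[
w_{s,\tau}:=(1+s)u^++(1-s)u^-+\tau\vp.
\]
Since $w_{0,0}=u$, there is $\delta\in(0,1)$ such that $b(w_{s,\tau}^\pm)>0$ and $I_\eps'(w_{s,\tau})\vp<0$ whenever $|s|,|\tau|\leq\delta$. So, for $|s|\leq\delta$ and $0<\tau\leq\delta$,
\begin{equation}\label{eq:descent}
I_\eps(w_{s,\tau})<I_\eps(w_{s,0})=\max_{t>0}\big[J_\eps(t(1+s)u^+)+J_\eps(t(1-s)u^-)\big]\leq I_\eps(u^+)+I_\eps(u^-)=m_\eps.
\end{equation}
The function $h(s,\tau):=t_\eps(w_{s,\tau}^+)-t_\eps(w_{s,\tau}^-)$ is continuous on $[-\delta,\delta]^2$, and $h(s,0)=\frac1{1+s}-\frac1{1-s}$. Fix $\tau\in(0,\delta]$ so small that $h(-\delta,\tau)>0>h(\delta,\tau)$. Then $h(s,\tau)=0$ for some $s\in(-\delta,\delta)$. This says that one and the same factor $t>0$ takes $w_{s,\tau}^+$ and $w_{s,\tau}^-$ into $\cN_\eps$. Hence $tw_{s,\tau}\in\cE_\eps$ and $m_\eps\leq J_\eps(tw_{s,\tau})\leq I_\eps(w_{s,\tau})$, contrary to \eqref{eq:descent}.
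\end{proof}

Compactness comes from writing $b(u)=2\io|u|^p-|u|_p^p$. The Nehari identity then equates a sum of powers of three norms with an integral over a bounded set.

\begin{lemma}\label{lem:weak}
Let $\eps_n\to\eps\geq0$, and let $u_n\in X_{\eps_n}$ be such that $\|u_n\|_{\eps_n}$ is bounded and $\|u_n\|_{\eps_n}^2-b(u_n)\to0$. Then there is $u\in X_\eps$ such that, along a subsequence, $u_n\to u$ a.e.\ in $\rn$ and in $L^p(\Omega)$, and
\begin{equation}\label{eq:weak}
\nabla u_n\rightharpoonup\nabla u\ \text{ in }L^2(\rn),\qquad
\eps_nu_n\rightharpoonup\eps u\ \text{ in }L^2(\rn),\qquad
u_n\rightharpoonup u\ \text{ in }L^p(\rn).
\end{equation}
Moreover, $\|u\|_\eps^2\leq b(u)$. If equality holds, then the three convergences in \eqref{eq:weak} are strong.
\end{lemma}

\begin{proof}
The sequence is bounded in $D^{1,2}(\rn)$. By Rellich's theorem, a subsequence converges to some $u$ weakly in $D^{1,2}(\rn)$, in $L^p_{loc}(\rn)$ and a.e. Therefore
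\[
|\nabla u_n|_2^2+|\eps_nu_n|_2^2+|u_n|_p^p=2\io|u_n|^p+o(1)\longrightarrow2\io|u|^p.
\]
In particular, the three terms on the left are bounded. Together with the a.e.\ convergence, this gives \eqref{eq:weak} and $u\in X_\eps$. By weak lower semicontinuity of each term,
\[
|\nabla u|_2^2+|\eps u|_2^2+|u|_p^p\leq2\io|u|^p,
\]
that is, $\|u\|_\eps^2\leq b(u)$. If equality holds, each of the three norms converges to the norm of the weak limit. As $L^2$ and $L^p$ are uniformly convex, the convergence is then strong.
\end{proof}

\begin{lemma}\label{lem:compactness}
Let $\eps_n\to\eps\geq0$, and let $u_n\in\cM_{\eps_n}$ satisfy $\limsup_nJ_{\eps_n}(u_n)\leq m_\eps$. Then there is a minimizer $u$ of $J_\eps$ on $\cM_\eps$ such that, along a subsequence, $u_n\to u$ in $E$ and $\eps_nu_n\to\eps u$ in $L^2(\rn)$.
\end{lemma}

\begin{proof}
We have $u_n^i\in\cN_{\eps_n}$, and $\sum_i\|u_n^i\|_{\eps_n}^2=\frac{2p}{p-2}J_{\eps_n}(u_n)$ is bounded. So Lemma~\ref{lem:weak} applies to each sequence of parts. Along a subsequence, $u_n=\sum_iu_n^i$ thus converges a.e.\ to some $u\in X_\eps$, and the limit of $u_n^i$ is the part $u^i$ of $u$. By \eqref{eq:kappa}, $\io|u^i|^p\geq\kappa$. Hence $0<\|u^i\|_\eps^2\leq b(u^i)$, which means that $t_\eps(u^i)\leq1$. From \eqref{eq:test} and \eqref{eq:weak} we obtain
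\[
\frac{2p}{p-2}m_\eps\leq\sum_it_\eps(u^i)^2\|u^i\|_\eps^2\leq\sum_i\|u^i\|_\eps^2\leq\liminf_{n\to\infty}\sum_i\|u_n^i\|_{\eps_n}^2\leq\frac{2p}{p-2}m_\eps.
\]
It follows that $t_\eps(u^i)=1$ for each $i$, so $u\in\cM_\eps$ and $J_\eps(u)=m_\eps$. The equality case of Lemma~\ref{lem:weak} gives the strong convergence of each part, and therefore of their sum.
\end{proof}

For strict positivity we use the following textbook consequence of elliptic theory.

\begin{lemma}\label{lem:smp}
Solutions of \eqref{eq:rescaled} are of class $\cC^1$. If two solutions satisfy $u_1\leq u_2$ in a connected open set $D$, then either $u_1=u_2$ in $D$ or $u_1<u_2$ in $D$. In particular, a nontrivial nonnegative solution is positive in $\rn$.
\end{lemma}

\begin{proof}
A solution satisfies $-\Delta u=a(x)u$ with $a:=Q|u|^{p-2}-\eps^2\in L^{N/2}_{loc}(\rn)$. The Brezis--Kato theorem \cite[Lemma B.3]{s} says that $H^1_{loc}$ solutions of such an equation lie in $L^q_{loc}$ for all $q<\infty$. Then so does $\Delta u$, and the interior $L^q$ estimates give $u\in W^{2,q}_{loc}(\rn)$ for all $q<\infty$. Thus $u\in\cC^1(\rn)$.

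In $D$, the function $z:=u_1-u_2\leq0$ satisfies $\Delta z-cz\geq0$, where $c:=\eps^2+(p-1)(|u_1|+|u_2|)^{p-2}\geq0$ is locally bounded. By the strong maximum principle \cite[Theorem 9.6]{gt}, a $W^{2,N}_{loc}$ solution of this inequality that attains a nonnegative maximum in $D$ is constant. So $z<0$ or $z\equiv0$. For the last assertion, take $u_1=0$.
\end{proof}

\begin{theorem}\label{thm:existence}
For every $\eps\geq0$, there exist a positive least energy solution and a least energy nodal solution of \eqref{eq:rescaled}.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:compactness} to a minimizing sequence, with $\eps_n=\eps$. This gives minimizers on $\cN_\eps$ and on $\cE_\eps$, and they are solutions by Lemma~\ref{lem:critical}. If $u$ is a minimizer on $\cN_\eps$, then so is $|u|$, which is a positive solution by Lemmas~\ref{lem:critical} and~\ref{lem:smp}.
\end{proof}

\section{The limit profile of least energy solutions}\label{sec:profile}

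To apply Lemma~\ref{lem:compactness} with $\eps=0$ we only need an upper bound for the energy levels.

\begin{lemma}\label{lem:levels}
$\limsup_{\eps\to0}m_\eps\leq m_0$.
\end{lemma}

\begin{proof}
Let $u\in\cM_0$. Take $\eta\in\cC_c^\infty(\rn)$ with $0\leq\eta\leq1$ and $\eta=1$ in $B_1$, and put $\eta_R(x):=\eta(x/R)$. Then $\eta_Ru\in H^1(\rn)$, and its parts are $\eta_Ru^i$. They converge to $u^i$ in $E$ as $R\to\infty$, by dominated convergence and because
\[
|u^i\nabla\eta_R|_2\leq|\nabla\eta|_N\Big(\int_{|x|\geq R}|u|^{2^*}\Big)^{1/2^*}\longrightarrow0.
\]
For large $R$ we thus have $b(\eta_Ru^i)>0$, and \eqref{eq:test} gives $m_\eps\leq\sum_iI_\eps(\eta_Ru^i)$. Letting first $\eps\to0$ and then $R\to\infty$, we get $\limsup_{\eps\to0}m_\eps\leq\sum_iI_0(u^i)=J_0(u)$. Now take the infimum over $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Existence is given by Theorem~\ref{thm:existence}. The rescaled solutions satisfy $u_n\in\cM_{\eps_n}$ and $J_{\eps_n}(u_n)=m_{\eps_n}$. By Lemmas~\ref{lem:levels} and~\ref{lem:compactness}, along a subsequence, $u_n\to u$ in $E$ and $\eps_nu_n\to0$ in $L^2(\rn)$, where $u$ minimizes $J_0$ on $\cM_0$. By Lemma~\ref{lem:critical}, $u$ is a least energy solution, respectively a least energy nodal solution, of \eqref{eq:limit}. In the positive case $u\geq0$, so $u>0$ by Lemma~\ref{lem:smp}.

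After a change of variables, the two quotients in \eqref{eq:concentration} become
\[
\frac{\int_{|x|\leq\vr/\eps_n}g_n}{\irn g_n},\qquad\text{with}\quad g_n=|\nabla u_n|^2+\eps_n^2u_n^2\quad\text{or}\quad g_n=|u_n|^p.
\]
Along our subsequence, $g_n$ converges in $L^1(\rn)$ to the nonzero function $|\nabla u|^2$ or $|u|^p$, so the quotients tend to $1$. The same argument applies to any subsequence of $(v_n)$. Hence \eqref{eq:concentration} holds for the whole sequence.
\end{proof}

\section{Existence of infinitely many solutions}\label{sec:multiplicity}

We use the symmetric mountain pass theorem of Ambrosetti and Rabinowitz \cite{ar} in the following form, which is a special case of \cite[Theorem 2.4]{bbf}. \emph{Let $J$ be an even $\cC^1$ functional on a real Hilbert space that satisfies the Palais--Smale condition, with $J(0)=0$ and $\inf_{\|u\|=r}J>0$ for some $r>0$. If $J(u)\to-\infty$ as $\|u\|\to\infty$ in some subspace of dimension $k$, then $J$ has at least $k$ pairs of nonzero critical points.}

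\begin{proof}[Proof of Theorem~\ref{thm:multiplicity}]
Fix $\eps>0$ and give $H^1(\rn)$ the norm $\|\cdot\|_\eps$. By \eqref{eq:sobolev}, $J_\eps$ has a positive infimum on small spheres. On $\cC_c^\infty(\Omega)$ we have $b(u)=|u|_p^p$, so $J_\eps\to-\infty$ on each of its finite-dimensional subspaces. It remains to check the Palais--Smale condition.

Let $J_\eps(u_n)$ be bounded and $J_\eps'(u_n)\to0$. The identity $\frac{p-2}{2p}\|u_n\|_\eps^2=J_\eps(u_n)-\frac1pJ_\eps'(u_n)u_n$ shows that $(u_n)$ is bounded. Hence $J_\eps'(u_n)u_n\to0$, and Lemma~\ref{lem:weak} with $\eps_n=\eps$ provides a subsequence and a limit $u$. The sequence $|u_n|^{p-2}u_n$ is bounded in $L^{p/(p-1)}(\rn)$ and converges a.e., hence weakly, to $|u|^{p-2}u$. Therefore
\[
\|u\|_\eps^2-b(u)=\lim_{n\to\infty}J_\eps'(u_n)u=0.
\]
By the equality case of Lemma~\ref{lem:weak}, $u_n\to u$ in $H^1(\rn)$.
\end{proof}

\section{Symmetry of the limit profiles}\label{sec:symmetry}

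A continuous function $u$ on $\rn$ is \emph{foliated Schwarz symmetric} if, for some unit vector $e$, it depends only on $|x|$ and on the angle between $x$ and $e$, and does not increase with this angle. Equivalently,
\begin{equation}\label{eq:fss}
u(x)\geq u(y)\qquad\text{whenever}\quad|x|=|y|\ \text{ and }\ x\cdot e\geq y\cdot e.
\end{equation}

Given $x\neq y$, let $H:=\{z\in\rn:|z-x|<|z-y|\}$ and let $\sigma$ be the reflection across $\partial H$, so that $\sigma x=y$. The \emph{polarization} $u_H$ equals $\max\{u,u\circ\sigma\}$ in $H$ and $\min\{u,u\circ\sigma\}$ elsewhere. If $u\in E\cap\cC^1(\rn)$, then $u_H$ is locally Lipschitz and, for a.e.\ $z$, passing from $u$ to $u_H$ either keeps or exchanges the values of the pair $(u,|\nabla u|)$ at $z$ and at $\sigma z$. Consequently $u_H\in E$,
\begin{equation}\label{eq:polarization}
\|u_H\|_0=\|u\|_0\qquad\text{and}\qquad b(u_H)-b(u)=\int_H(Q-Q\circ\sigma)(|u_H|^p-|u|^p),
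\end{equation}
and the same identities hold with $(u_H)^\pm$ and $u^\pm$ in place of $u_H$ and $u$.

\begin{lemma}\label{lem:polarization}
If $u$ and $u_H$ solve \eqref{eq:limit} and $u(x)<u(y)$, then $u<u_H=u\circ\sigma$ everywhere in $H$.
\end{lemma}

\begin{proof}
We have $u\leq u_H$ in $H$, with strict inequality at $x$. By Lemma~\ref{lem:smp}, $u<u_H$ in $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:symmetry}]
$(i)$ Let $u$ be a positive least energy solution and let $|x|<|y|$. Then $0\in H$, so $H=\{z:|z|<|\sigma z|\}$. Thus $Q\geq Q\circ\sigma$ in $H$, with strict inequality in the nonempty open set $\{z:|z|<1<|\sigma z|\}$. By \eqref{eq:polarization}, $b(u_H)\geq b(u)$ and $t_0(u_H)\leq1$. On the other hand, \eqref{eq:test} gives $J_0(u)\leq I_0(u_H)=t_0(u_H)^2J_0(u)$. Hence $t_0(u_H)=1$. This means that $b(u_H)=b(u)$ and that $u_H$ is a minimizer on $\cN_0$, so $u_H$ is a solution by Lemma~\ref{lem:critical}.

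If $u(x)<u(y)$, then Lemma~\ref{lem:polarization} and \eqref{eq:polarization} would give $b(u_H)>b(u)$. So $u(x)\geq u(y)$ whenever $|x|<|y|$. By continuity, $u$ is a nonincreasing function of $|x|$. It is not constant on any annulus, because $|\Delta u|=u^{p-1}>0$ a.e. Therefore it is strictly decreasing.

$(ii)$ Let $u$ minimize $J_0$ on $\cM_0$. Set
\[
\xi:=\irn z\,u(z)\exp(-|z|^2)\,\mathrm{d}z,
\]
and choose a unit vector $e$ with $\xi=|\xi|e$. Let $x\neq y$ satisfy $|x|=|y|$ and $x\cdot e\geq y\cdot e$. Then $H=\{z:z\cdot(x-y)>0\}$ and $Q\circ\sigma=Q$. By \eqref{eq:polarization}, applied to each part, $u_H$ also minimizes $J_0$ on $\cM_0$, so it is a solution by Lemma~\ref{lem:critical}. If $u(x)<u(y)$, then Lemma~\ref{lem:polarization} would give
\[
0\leq\xi\cdot(x-y)=\int_H\big(z\cdot(x-y)\big)\big(u(z)-u(\sigma z)\big)\exp(-|z|^2)\,\mathrm{d}z<0.
\]
This proves \eqref{eq:fss}.
\end{proof}

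\section{Decay of the limit profiles}\label{sec:decay}

Let $\Omega\subset B_\vr$ and $D:=\{x\in\rn:|x|>\vr\}$. A solution $w$ of \eqref{eq:limit} satisfies $\Delta w=|w|^{p-2}w$ in $D$. Both $w$ and $|x|^{2-N}$ belong to $L^{2^*}(D)$, and both estimates follow from this form of the maximum principle.

\begin{lemma}\label{lem:exterior}
Let $\psi\in\cC(\overline D)\cap L^{2^*}(D)$. If $\psi\leq0$ on $\partial D$ and $\Delta\psi\geq0$ in the open set $\{\psi>0\}$, then $\psi\leq0$ in $D$.
\end{lemma}

\begin{proof}
Extend $\psi^+$ by zero to $\rn$. This function is continuous and satisfies the sub-mean value inequality on small balls around each point, trivially so at the points where it vanishes. It is therefore subharmonic in $\rn$. Averaging over a ball of radius $R$ centered at $x$, we get $\psi^+(x)\leq|B_R|^{-1/2^*}|\psi^+|_{2^*}$. Now let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
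$(i)$ As $w$ is continuous, there is $C>0$ with $|w(x)|\leq C|x|^{2-N}$ for $0<|x|\leq\vr$. Let $\psi:=\pm w-C|x|^{2-N}$. Where $\psi>0$ we have $\pm w>0$, so $\Delta\psi=|w|^{p-1}\geq0$. By Lemma~\ref{lem:exterior}, the bound holds in $D$ as well.

$(ii)$ The assumption on $p$ says that $\gamma:=(N-2)(p-1)-2>N-2$. Hence $f(x):=|x|^{2-N}+|x|^{-\gamma}$ is bounded by a multiple of $|x|^{2-N}$ in $D$, and there is $\mu>0$ such that
\[
\Delta f=\gamma(\gamma+2-N)|x|^{(2-N)(p-1)}\geq\mu f^{p-1}\qquad\text{in }D.
\]
Choose $c>0$ with $c^{p-2}\leq\mu$ and $cf\leq w$ on $\partial D$. Then $\psi:=cf-w$ satisfies $\Delta\psi\geq(cf)^{p-1}-w^{p-1}\geq0$ where $\psi>0$. By Lemma~\ref{lem:exterior}, $w\geq cf\geq c|x|^{2-N}$ in $\overline D$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{as} N. Ackermann, A. Szulkin: A concentration phenomenon for semilinear elliptic equations. Arch. Ration. Mech. Anal. 207 (2013), 1075--1089.

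\bibitem{ar} A. Ambrosetti, P. H. Rabinowitz: Dual variational methods in critical point theory and applications. J. Funct. Anal. 14 (1973), 349--381.

\bibitem{bbf} P. Bartolo, V. Benci, D. Fortunato: Abstract critical point theorems and applications to some nonlinear problems with ``strong'' resonance at infinity. Nonlinear Anal. 7 (1983), 981--1012.

\bibitem{bww} T. Bartsch, T. Weth, M. Willem: Partial symmetry of least energy nodal solutions to some variational problems. J. Anal. Math. 96 (2005), 1--18.

\bibitem{bmrt} D. Bonheure, E. Moreira dos Santos, M. Ramos, H. Tavares: Existence and symmetry of least energy nodal solutions for Hamiltonian elliptic systems. arXiv:1409.5693.

\bibitem{ccn} A. Castro, J. Cossio, J. M. Neuberger: A sign-changing solution for a superlinear Dirichlet problem. Rocky Mountain J. Math. 27 (1997), 1041--1053.

\bibitem{css} G. Cerami, S. Solimini, M. Struwe: Some existence results for superlinear elliptic boundary value problems involving critical exponents. J. Funct. Anal. 69 (1986), 289--306.

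\bibitem{chs} M. Clapp, V. Hern\'andez-Santamar\'ia, A. Salda\~na: Positive and nodal limiting profiles for a semilinear elliptic equation with a shrinking region of attraction. Nonlinear Anal. 251 (2025), 113680. arXiv:2407.04830.

\bibitem{cmss} M. Clapp, C. Morales-Encinos, A. Salda\~na, M. Soares: On the asymptotically linear problem for an elliptic equation with an indefinite nonlinearity. arXiv:2511.05679.

\bibitem{dg} A. Derlet, F. Genoud: Existence of nodal solutions for quasilinear elliptic problems in $\rn$. arXiv:1312.3457.

\bibitem{fw} X.-D. Fang, Z.-Q. Wang: Limiting profile of solutions for Schr\"odinger equations with shrinking self-focusing core. Calc. Var. Partial Differential Equations 59 (2020), 129.

\bibitem{gt} D. Gilbarg, N. S. Trudinger: Elliptic Partial Differential Equations of Second Order. Springer, Berlin, 2001.

\bibitem{lww} J.-Q. Liu, Y.-Q. Wang, Z.-Q. Wang: Solutions for quasilinear Schr\"odinger equations via the Nehari method. Comm. Partial Differential Equations 29 (2004), 879--901.

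\bibitem{s} M. Struwe: Variational Methods. Fourth edition, Springer, Berlin, 2008.

\bibitem{st} C. A. Stuart: Guidance properties of nonlinear planar waveguides. Arch. Ration. Mech. Anal. 125 (1993), 145--200.

\bibitem{sw} A. Szulkin, T. Weth: The method of Nehari manifold. In: Handbook of Nonconvex Analysis and Applications, International Press, Somerville, 2010, 597--632.

\bibitem{v} L. V\'eron: Comportement asymptotique des solutions d'\'equations elliptiques semi-lin\'eaires dans $\rn$. Ann. Mat. Pura Appl. 127 (1981), 25--50.

\end{thebibliography}

\end{document}
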